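# Sharp Thresholds for Convex Location Recovery from Corrupted Direction-Only Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** In location recovery, one seeks $n$ points in $\mathbb R^d$, up to translation and scale, from the directions between some pairs of them. Part of the directions are corrupted. Two convex programs, ShapeFit and least unsquared deviations (LUD), are standard for this task. In $\mathbb R^3$, their known guarantees need polynomially large degrees and a vanishing fraction of corruption. We determine their thresholds, with exact constants, for Gaussian locations observed on $G(n,p)$ in every fixed dimension $d\ge2$. If each direction is an independent uniform outlier with probability $q$, ShapeFit has a sharp transition at $np=K_d(q)\log^2n$, where $K_d(q)\asymp(1-q)^{-4}$ as $q\to1$ is explicit. It can thus be exact when almost all directions are wrong, whereas LUD fails for every fixed $q>0$. Against an adversary, and down to $np\asymp\log n$, the tolerated fractions per vertex in $\mathbb R^3$ are $\sqrt{\pi/(8\log n)}$ for ShapeFit and $\sqrt{\pi/(4\log n)}$ for LUD. The proofs rest on a sharp $\ell_1$ lower isometry bound. We also prove stability under bounded noise.

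## I. Introduction

Recovering camera positions from pairwise directions is a central step in structure from motion [1]. One observes a graph $G=([n],E)$ and a unit vector $v_{ij}$ for each edge. On clean edges $v_{ij}=(t_i-t_j)/\|t_i-t_j\|$, while the other edges are corrupted. Özyeşil and Singer [2] proposed the LUD program for this problem, and Hand, Lee and Voroninski [3] proposed ShapeFit.

The benchmark model, introduced in [3], has i.i.d. Gaussian locations and $G\sim G(n,p)$. Suppose $d=3$ and that each vertex meets at most $\gamma np$ corrupted edges. The known sufficient conditions for exact recovery are as follows.

| Method | Edge probability | Corrupted fraction |
|---|---|---|
| ShapeFit [3] | $p\gtrsim n^{-1/5}\log^{3/5}n$ | $\gamma\lesssim p^4/\log^3n$ |
| LUD [4] | $p\gtrsim n^{-1/3}\log^{1/3}n$ | $\gamma\lesssim p^{4/3}/\log^{9/2}n$ |
| Cycle-Sync [5] | $p\gtrsim n^{-1/2}\log^{1/2}n$ | $\gamma\lesssim\log^{-1/2}n$ |
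| TriP [6] (triangle scales) | $p=1$ | $\gamma<1/24$ |

All these analyses propagate information through triangles, and a typical edge lies in no triangle when $p\ll n^{-1/2}$. To our knowledge, no better exact guarantee is available when the outliers are independent and uniform, which is the model used in simulations. (The guarantee for TriDE [7] allows most directions to be wrong, but it uses triangles and additional point correspondences on every edge.) Simulations show ShapeFit withstanding a constant fraction of such outliers, and more of them than LUD [1], [3]. It has therefore remained open whether the two programs work on sparse graphs, how much corruption they tolerate, and whether they really differ.

This paper answers these questions. Our main result, Theorem 1, locates the phase transition of ShapeFit under uniform outliers. For $d=3$ it lies at
$$np=\left[\frac{4q}{3\pi(1-q)^2}+\frac{\pi q^2(3-2q)}{24(1-q)^4}\right]\log^2n .\tag{1.1}$$
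Theorems 2 and 3 give the exact adversarial thresholds of both programs for $np\ge C\log n$, the order required for connectivity. They show that a logarithmic loss in [3], [4] is unavoidable and that its true exponent is $1/2$.

Our problem is closely related to phase-only compressive sensing. For $d=2$, clean directions are the phases of $\Phi t$, where $t\in\mathbb C^n$ and $\Phi$ is the incidence matrix of $G$. Phases yield homogeneous linear equations, and one virtual measurement fixes the scale [8], [9]. ShapeFit minimizes the $\ell_1$ residual of this same system. For Gaussian $\Phi$, Chen and Ng [10] proved a uniform restricted isometry property of the signal-dependent system. They used a covering argument in which the few near vanishing measurements are counted and then controlled through norms of small submatrices. On graphs, short edges are the analogue of these measurements. Our analysis has two main ingredients.

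- **(A sharp lower isometry bound).** Covering, counting and a submatrix bound replace triangles for the points of bounded norm. For a distant point, we split the displacement into parts parallel and orthogonal to its position and obtain the exact constant (Proposition 1).
- **(Cancellation by the virtual measurement).** The scale constraint of ShapeFit cancels the mean effect of uniform outliers, edge by edge. Only fluctuations remain, and they compete with the weak radial stiffness of distant points.

Some other ideas have precedents. Lower $\ell_1$ isometry bounds from expansion appear in [11]. Cancellation of dense random errors is used in [12], [13], and recovery thresholds decided by a single vertex are familiar from [14].

Section II gives preliminaries. Sections III and IV treat ShapeFit under uniform and adversarial corruption. Section V covers LUD and noise, Section VI contains discussions, and Section VII concludes.

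## II. Notations and Preliminaries

### A. Notations

Fix $d\ge2$ and let $\mu=\mathcal N(0,I_d)$. Put $\operatorname{sign}(y)=y/\|y\|$, with $\operatorname{sign}(0)=0$, and $P_v=I-vv^\top$ for a unit vector $v$. We write
$$\ell_{ij}=\|t_i-t_j\|,\quad z_{ij}=\operatorname{sign}(t_i-t_j),\quad P_{ij}=P_{z_{ij}},\quad u_i=\operatorname{sign}(t_i),\quad D=np .$$
The trivial configurations form the space $\mathcal T=\{(\alpha t_i+a)_i:\alpha\in\mathbb R,\ a\in\mathbb R^d\}$. For a graph $H$ with neighbourhoods $N_H(i)$, set
$$S_H(x)=\sum_{ij\in H}\|P_{ij}(x_i-x_j)\|.$$
This is unchanged by adding an element of $\mathcal T$ to $x$. Adjacency in $G$ is written $j\sim i$, and $i_*$ is the vertex maximizing $\|t_i\|$.

For a unit vector $z$, a vector $\zeta\sim\mu$ and a uniform unit vector $v$, define
$$\kappa=\mathbb E\|P_z\zeta\|=\frac{\sqrt2\,\Gamma(d/2)}{\Gamma((d-1)/2)},\qquad \beta=\mathbb E\|P_vz\|=\frac{\kappa^2}{d-1}.$$
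For $d=3$, $\kappa=\sqrt{\pi/2}$ and $\beta=\pi/4$.

"Whp" means with probability tending to one. Constants $c,C$ may depend on $d$ and on the fixed parameters of a statement. All $o(\cdot)$ terms are uniform over vertices and admissible corruptions.

We will use
$$P_{ij}t_i=P_{ij}t_j,\qquad \|z_{ij}-u_i\|\le\frac{2\|t_j\|}{\|t_i\|},\qquad \|P_{ij}-P_{u_i}\|=\|P_{ij}u_i\|\le\frac{\|t_j\|}{\|t_i\|}.\tag{2.1}$$
The second relation is the vector form of [10, Lem. 8]. In the third, both norms equal the sine of the angle between $z_{ij}$ and $u_i$.

### B. Preliminaries

*1) Models and programs.* The points $t_i\sim\mu$ are i.i.d. and independent of $G\sim G(n,p)$. We have $E=E_g\sqcup E_b$, $v_{ji}=-v_{ij}$, and $v_{ij}=z_{ij}$ on $E_g$. There are two corruption models.

- *Uniform outliers.* Each edge lies in $E_b$ independently with probability $q$. It then carries an independent uniform unit vector.
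- *$\gamma$-corruption.* An adversary who knows $(G,t)$ chooses $E_b$, of maximum degree at most $\gamma D$, and the unit vectors on it.

Define
$$F(x)=\sum_{ij\in E}\|P_{v_{ij}}(x_i-x_j)\|,\qquad L(x)=\sum_{ij\in E}\langle v_{ij},x_i-x_j\rangle .$$
ShapeFit minimizes $F$ subject to $L(x)=1$ and $\sum_ix_i=0$. LUD minimizes
$$\Psi(x)=\sum_{ij\in E}\psi_{ij}(x_i-x_j),\qquad \psi_{ij}(y)=\min_{s\ge1}\|y-sv_{ij}\|,$$
subject to $\sum_ix_i=0$. A program *succeeds* if it has a minimizer and every minimizer has the form $\alpha t+a$ with $\alpha>0$. Otherwise it *fails*.

*2) Probabilistic tools.*

**Lemma 1** (Bernstein's inequality; Kolmogorov's lower bound [15, Thm. 5.2.2]). *Let $X_k$ be independent and centered, with $|X_k|\le B$ and $V=\sum_k\mathbb EX_k^2$.*

*(i) For $y>0$, $\mathbb P(|\sum_kX_k|\ge y)\le2\exp\big(-y^2/(2V+2By/3)\big)$.*

*(ii) For each $\delta>0$ there are $y_0,c>0$ such that, if $y\ge y_0$ and $By\le c\sqrt V$, then $\mathbb P(\sum_kX_k>y\sqrt V)\ge e^{-(1+\delta)y^2/2}$.*

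**Lemma 2** ([16, Thm. 5.2]). *If $np\ge\log n$, the adjacency matrix $A$ of $G(n,p)$ satisfies $\|A-p\mathbf 1\mathbf 1^\top\|\le C\sqrt{np}$ whp.*

**Lemma 3.** *Let $D\ge\log n$ and $m=\mathbb E\|t_1\|$. The following hold whp.*

*(a) $\|t_{i_*}\|=(1+o(1))\sqrt{2\log n}$, $\sum_i\|t_i\|=(m+o(1))n$, $\sum_i\|t_i\|^2\le2dn$, and $\sum_{i<j}\ell_{ij}=(m/\sqrt2+o(1))n^2$. For every $i$,*
$$\sum_{j\ne i}\|P_{ij}t_i\|\le\big(\kappa+o(1)+2d/\|t_i\|\big)n.\tag{2.2}$$

*(b) $\sum_E\ell_{ij}=(m/\sqrt2+o(1))Dn$ and $\max_i\sum_{j\sim i}(1+\|t_j\|^2)\le CD$.*

*(c) The vertex $i_*$ has degree $(1+o(1))D$, and $\sum_{j\sim i_*}\|P_{i_*j}t_{i_*}\|\le(\kappa+o(1))D$.*

*Proof.* The first four claims follow from Gaussian tails and laws of large numbers. A finite net of the sphere gives $\sup_u\frac1n\sum_j\|P_ut_j\|\le\kappa+o(1)$, and (2.1) then yields (2.2). Chebyshev's inequality, conditionally on $t$, gives (c) and the first part of (b). Finally, $\mathbb E\exp\big(\frac14\sum_{j\sim i}(1+\|t_j\|^2)\big)\le e^{C'D}$, so Markov's inequality and a union bound finish (b). $\square$

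## III. ShapeFit under Uniform Outliers

### A. Reformulation

The following reduction holds for any corruption. Suppose $L(t)>0$, and put
$$\hat\lambda=\frac{F(t)}{L(t)},\qquad w_{ij}=\operatorname{sign}(P_{v_{ij}}z_{ij}),\qquad f_i=\sum_{j\sim i}(w_{ij}-\hat\lambda v_{ij}).$$
We call $f_i$ the *load* at $i$. On clean edges $w_{ij}=0$. On every edge $\|P_{v_{ij}}y\|\ge\langle w_{ij},y\rangle$, with equality at $y=t_i-t_j$. The functional
$$\sum_i\langle f_i,x_i\rangle=\sum_{ij\in E}\langle w_{ij}-\hat\lambda v_{ij},x_i-x_j\rangle$$
therefore vanishes on $\mathcal T$, and
$$F(x)-\hat\lambda L(x)\ge S_{E_g}(x)+\sum_i\langle f_i,h_i\rangle\qquad\text{whenever }x-h\in\mathcal T.\tag{3.1}$$
The only feasible point of $\mathcal T$ is a translate of $t/L(t)$, and its objective value is $\hat\lambda$. Hence ShapeFit succeeds if the right side of (3.1) is positive for all $x\notin\mathcal T$.

Conversely, success implies $F\ge\hat\lambda L$ everywhere, by homogeneity and translation invariance. Equality holds at $t$. If $v_{ij}\neq\pm z_{ij}$ on $E_b$, moving $t_i$ in the direction $-u_i$ and differentiating gives the necessary condition
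$$\langle f_i,u_i\rangle\le\sum_{j:\,ij\in E_g}\|P_{ij}u_i\|.\tag{3.2}$$

For uniform outliers, define
$$\lambda=\frac{\beta q}{1-q},\qquad \sigma^2=\frac{d-1}{d}q+\Big(1-\frac{d-1}{d}q\Big)\lambda^2,\qquad \Theta=\frac{\kappa(1-q)\sqrt{np}}{\sigma}.$$

**Theorem 1** (Sharp Threshold under Uniform Outliers). *Fix $\varepsilon,q_0\in(0,1)$. Let $p=p_n$ and $q=q_n\in[q_0,1)$ satisfy $np(1-q)\ge\log n$.*

*(a) If $\Theta\ge(1+\varepsilon)\log n$, then ShapeFit succeeds whp.*

*(b) If $\Theta\le(1-\varepsilon)\log n$, then ShapeFit fails whp.*

**Remark 1.** The transition is at $np=K_d(q)\log^2n$ with $K_d(q)=\sigma^2/(\kappa(1-q))^2$, which gives (1.1). For $d=3$ and $np\gg\log^2n$, the critical fraction of clean edges is asymptotically $\big(\pi\log^2n/(24np)\big)^{1/4}$. The standing assumption only keeps the clean graph at or above its connectivity threshold.

### B. Auxiliary Estimates

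**Definition 1.** Let $0<\theta\le1$. A graph $H$ on distinct points $t_1,\dots,t_n$ is *$(\Delta,\theta)$-regular* if both of the following hold.

- (R1) Its adjacency matrix satisfies $\|A-\frac\Delta n\mathbf 1\mathbf 1^\top\|\le\theta\Delta$.
- (R2) For every $i$ and every 1-Lipschitz $\phi:\mathbb R^d\to[-1,1]$,
$$\Big|\frac1\Delta\sum_{j\in N_H(i)}\phi(t_j)-\int\phi\,d\mu\Big|\le\theta.$$

All degrees then lie within $\theta\Delta$ of $\Delta$. Deleting at most $\theta'\Delta$ edges at each vertex leaves a $(\Delta,\theta+\theta')$-regular graph, since the norm of an adjacency matrix is at most the maximum degree.

**Lemma 4.** *For each $\theta$ there is $C$ such that, if $\Delta\ge C\log n$ and $H\sim G(n,\Delta/n)$ is independent of $t$, then $H$ is $(\Delta,\theta)$-regular whp.*

*Proof.* Lemma 2 gives (R1). Partition $\mathbb R^d$ into finitely many cells, say $K$, one of mass at most $\theta/8$ and the others of diameter at most $\theta/8$. The number of neighbours of $i$ in a cell $Q$ is $\mathrm{Bin}(n-1,\Delta\mu(Q)/n)$. By Lemma 1(i), whp all $nK$ counts are within $\theta\Delta/(8K)$ of $\Delta\mu(Q)$.

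Replace $\phi$ by one of its values on each small cell, and by zero on the remaining cell. This changes the integral by at most $\theta/4$ and the normalized sum by at most $\theta/2$. For the resulting step function, the two differ by at most $\theta/8$. $\square$

The near vanishing measurements are here the short edges. The next lemma counts them and will be needed for LUD.

**Lemma 5.** *For each $\delta>0$ there are $\eta,C>0$ such that, if $D\ge C\log n$, then whp every $i$ has at most $\delta D/(1+\|t_i\|)$ neighbours with $\ell_{ij}<\eta$.*

*Proof.* Condition on $t_i$, and put $r=\|t_i\|$ and $k=\delta D/(1+r)$. For $\eta\le1$, the count is binomial with mean $M\le C'D\eta^de^{-(r-1)_+^2/2}$. Choose $\eta$ so that $eM/k\le e^{-(1+r)}$ for all $r$. The count reaches $k$ with probability at most $(eM/k)^k\le e^{-\delta D}$. Take a union bound. $\square$

A measurement can also nearly vanish on a displacement that is almost parallel to its edge. Enough edges always avoid this. Given $R_0\ge2$, write $U=\{j:\|t_j\|\le R_0\}$.

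**Lemma 6.** *There is $c_0>0$ such that the following holds. If $H$ is $(\Delta,c_0)$-regular, $R\ge R_0\ge2$ and $\|t_i\|\le R$, then*
$$\sum_{j\in N_H(i)\cap U}\|P_{ij}y\|\ge\frac{c_0\Delta}{2R}\|y\|\qquad\text{for all }y\in\mathbb R^d.$$

*Proof.* Let $\|y\|=1$ and set $\phi(\zeta)=\min\{1,\|P_y(t_i-\zeta)\|,(2-\|\zeta\|)_+\}$. Then $\phi(t_j)=0$ for $j\notin U$. For $j\in U$,
$$\|P_{ij}y\|=\|P_y(t_i-t_j)\|/\ell_{ij}\ge\phi(t_j)/(2R).$$
By absolute continuity, there is $\rho\le1$ such that the $\rho$-neighbourhood of any line contains at most half the mass of the unit ball $\mathbb B$. Thus $\int\phi\,d\mu\ge\rho\mu(\mathbb B)/2=:2c_0$. Apply (R2). $\square$

### C. The Central Part

**Lemma 7.** *For each $R_0\ge2$ there is $c_1\in(0,1)$ such that every $(\Delta,c_1)$-regular $H$ satisfies*
$$S_{H[U]}(x)\ge c_1\Delta\min_{g\in\mathcal T}\sum_{i\in U}\|x_i-g_i\|\qquad\text{for all }x,$$
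*where $H[U]$ is the subgraph induced on $U$.*

*Proof.* Suppose not. After subtracting a minimizing $g$ and rescaling, we obtain a sequence of $(\Delta,\theta)$-regular instances with $\theta\to0$ and
$$\sum_{i\in U}\|x_i\|=\min_{g\in\mathcal T}\sum_{i\in U}\|x_i-g_i\|=n,\qquad S_{H[U]}(x)=o(\Delta n).\tag{3.3}$$

**(Step 1.) Most points follow one trivial configuration.**

The measures $\frac1n\sum_{i\in U}\delta_{(t_i,x_i)}$ are tight by (3.3). Pass to a subsequence with weak limit $\nu$. Summing (R2) over $i$ and using the degree bounds gives $|\frac1n\sum_j\phi(t_j)-\int\phi\,d\mu|\le2\theta$. So the first marginal of $\nu$ is the restriction of $\mu$ to the ball of radius $R_0$.

Let $(\zeta,y)$ and $(\zeta',y')$ lie in the support of $\nu$, with $\zeta\ne\zeta'$. Then $y-y'$ is a multiple of $\zeta-\zeta'$. Otherwise the two points have disjoint open neighbourhoods such that every edge between them has residual at least some $\delta>0$. Each neighbourhood eventually contains at least $\delta'n$ of the pairs $(t_i,x_i)$, for some $\delta'>0$. By (R1), at least $(\delta'^2-\theta)\Delta n$ edges join them, contradicting (3.3).

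Choose three support points $(\zeta_k,y_k)$ with noncollinear $\zeta_k$, and write $y_k-y_l=\alpha_{kl}(\zeta_k-\zeta_l)$. Summing around the triangle shows that the three coefficients are equal. Hence $y_k=\alpha\zeta_k+a$ for some $\alpha$ and $a$.

For any support point $(\zeta,y)$, the vector $y-\alpha\zeta-a$ is a multiple of each nonzero $\zeta-\zeta_k$. Two of these vectors are linearly independent, so $y=\alpha\zeta+a$. Put $h_i=x_i-\alpha t_i-a$. By weak convergence and (3.3),
$$\#\{i\in U:\|h_i\|\ge\tau\}=o(n)\ \text{ for each }\tau>0,\qquad M:=\sum_{i\in U}\|h_i\|\ge n .$$

**(Step 2.) Control the exceptional points through submatrices.**

The triangle inequality gives
$$\|P_{ij}(h_i-h_j)\|\ge\|P_{ij}h_i\|+\|P_{ij}h_j\|-2\min\{\|h_i\|,\|h_j\|\}.$$
Let $J_r=\{i\in U:\|h_i\|>r\}$. By (R1), $\mathbf 1_{J_r}^\top A\mathbf 1_{J_r}\le\Delta|J_r|(|J_r|/n+\theta)$. Splitting the following integral at $\tau$,
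$$\sum_{ij\in H[U]}2\min\{\|h_i\|,\|h_j\|\}=\int_0^\infty\mathbf 1_{J_r}^\top A\mathbf 1_{J_r}\,dr\le2\tau\Delta n+o(\Delta M).$$
Lemma 6 now yields $S_{H[U]}(x)\ge\Delta M\big(c_0/(2R_0)-2\tau-o(1)\big)$. For $\tau=c_0/(8R_0)$, this contradicts (3.3). $\square$

### D. The Peripheral Part

A distant point sees its neighbours in a narrow cone, so it is only weakly constrained along $t_i$. This is where $\kappa$ enters.

**Lemma 8.** *For each $\varepsilon\in(0,1)$ there are $R_1\ge R_0\ge2$ and $\theta_1>0$ such that the following holds. If $H$ is $(\Delta,\theta_1)$-regular, $\|t_i\|\ge R_1$, $s\in\mathbb R$ and $b\perp t_i$, then*
$$\sum_{j\in N_H(i)\cap U}\|P_{ij}(st_i+b)\|\ge\Delta\Big[(1-\varepsilon)\kappa|s|+\frac\varepsilon2\|b\|\Big].$$

*Proof.* Normalize so that $|s|+\|b\|=1$, and set
$$\phi(\zeta)=\min\{1,(R_0-\|\zeta\|)_+\}\cdot\|sP_{u_i}\zeta+b\|.$$
The function $\phi/(2R_0)$ is admissible in (R2), and $\phi(t_j)=0$ for $j\notin U$. For $j\in U$, (2.1) gives
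$$\|P_{ij}(st_i+b)\|=\|P_{ij}(st_j+b)\|\ge\phi(t_j)-R_0^2/R_1.$$
So, with $\zeta\sim\mu$, the sum divided by $\Delta$ is at least
$$\mathbb E\|sP_{u_i}\zeta+b\|-\mathbb E\big[(1+\|\zeta\|)\mathbf 1_{\|\zeta\|>R_0-1}\big]-2R_0\theta_1-2R_0^2/R_1 .$$
By symmetry and convexity, the first term is at least $M:=\max\{\kappa|s|,\|b\|\}$, and $M\ge\kappa/(1+\kappa)$. Choose $R_0$, and then $\theta_1$ and $R_1$, so that the three error terms total at most $\varepsilon\kappa/(2+2\kappa)$. What remains is at least $(1-\varepsilon)M+\frac\varepsilon2M$. $\square$

**Proposition 1** (Sharp Lower Isometry Bound). *For each $\varepsilon\in(0,1)$ there are $\theta,c>0$ such that the following holds for every $(\Delta,\theta)$-regular $H$. Each $x$ can be written as $g+h$, with $g\in\mathcal T$, so that*
$$S_H(x)\ge\sum_i|\langle f_i,h_i\rangle|+c\Delta\sum_i\frac{\|h_i\|}{1+\|t_i\|}\tag{3.4}$$
*for all vectors $f_1,\dots,f_n$ satisfying*
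$$\|f_i\|\le c\Delta,\qquad|\langle f_i,t_i\rangle|\le(1-\varepsilon)\kappa\Delta.\tag{3.5}$$

*Proof.* Take $R_0,R_1,\theta_1$ from Lemma 8 applied with $\varepsilon/2$, and take $c_1$ from Lemma 7. Choose $R\ge R_1$ with $\mu(\|\zeta\|\ge R-1)\le c_1/8$, and let $\theta=\min\{c_0,\theta_1,c_1/8\}$. Applying (R2) to $\min\{1,(\|\zeta\|-R+1)_+\}$ shows that every vertex has at most $c_1\Delta/4$ neighbours of norm above $R$.

Let $g$ attain the minimum in Lemma 7. Put $\omega_i=1$ if $\|t_i\|>R$, and $\omega_i=c_1/8$ if $R_0<\|t_i\|\le R$. Then
$$\begin{aligned}S_H(x)&\ge c_1\Delta\sum_{j\in U}\|h_j\|+\sum_{i\notin U}\omega_i\sum_{j\in N_H(i)\cap U}\big(\|P_{ij}h_i\|-\|h_j\|\big)\\&\ge\frac{c_1\Delta}2\sum_{j\in U}\|h_j\|+\sum_{i\notin U}\omega_i\sum_{j\in N_H(i)\cap U}\|P_{ij}h_i\|,\end{aligned}$$
because the weights adjacent to any $j\in U$ sum to at most $c_1\Delta/2$.

We compare this with (3.4) vertex by vertex. By Lemma 6, each vertex with $\|t_i\|\le R$ contributes at least $2c\Delta\|h_i\|$ when $c$ is small, which suffices. If $\|t_i\|>R$, write $h_i=st_i+b$ with $b\perp t_i$. This vertex contributes at least $\Delta[(1-\frac\varepsilon2)\kappa|s|+\frac\varepsilon4\|b\|]$. Its share of the right side of (3.4) is at most $\Delta[((1-\varepsilon)\kappa+c)|s|+2c\|b\|]$, which is no larger when $c$ is small. $\square$

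Thus, if $E_g$ is $(\Delta,\theta)$-regular and the loads satisfy (3.5), then (3.1) gives
$$F(x)-\hat\lambda L(x)\ge c\Delta\sum_i\frac{\|h_i\|}{1+\|t_i\|},\tag{3.6}$$
and ShapeFit succeeds.

### E. The Proof of Theorem 1

Put $\Delta=(1-q)D$, so that $\kappa\Delta=\Theta\sigma\sqrt D$. Since $\sigma^2\ge(q_0+\lambda^2)/d$, we have $1+\lambda\le C\sigma$ and $\Theta^2\le C\Delta$. Unless stated otherwise, we condition on locations satisfying Lemma 3(a).

**(Step 1.) The loads are nearly centered.**

Let $\xi_{ij}=w_{ij}-\lambda v_{ij}$ if $ij\in E$, and $\xi_{ij}=0$ otherwise. These vectors are independent over unordered pairs and bounded by $C\sigma$. For a uniform outlier, symmetry gives $\mathbb Ev_{ij}=0$ and $\mathbb Ew_{ij}=\beta z_{ij}$. Hence
$$\mathbb E\xi_{ij}=p\big(q\beta-(1-q)\lambda\big)z_{ij}=0 .$$
The inner product $\langle\xi_{ij},z_{ij}\rangle$ equals $-\lambda$ on a clean edge and $\|P_{v_{ij}}z_{ij}\|-\lambda\langle v_{ij},z_{ij}\rangle$ on an outlier. So
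$$\mathbb E\langle\xi_{ij},z_{ij}\rangle^2=p\Big[(1-q)\lambda^2+q\,\frac{d-1+\lambda^2}{d}\Big]=p\sigma^2.\tag{3.7}$$

The variable $L(t)$ has mean of order $\Delta n$ and variance $O(Dn)=o(\Delta^2n^2)$. Thus $L(t)\ge c\Delta n$ whp. Also, $F(t)-\lambda L(t)=\sum_{i<j}\ell_{ij}\langle\xi_{ij},z_{ij}\rangle$ is centered with variance $O(\sigma^2Dn)$. By Chebyshev's inequality, whp
$$|\hat\lambda-\lambda|\le(\log n)^{1/4}\,\frac{\sigma}{\Delta}\sqrt{D/n}.$$

Write $\xi_i=\sum_j\xi_{ij}$, so that $f_i-\xi_i=(\lambda-\hat\lambda)\sum_{j\sim i}v_{ij}$. Lemma 1(i), applied to each coordinate, gives $\max_i\|\sum_{j\sim i}v_{ij}\|\le\Delta+C\sqrt{D\log n}$ whp. It also gives the first bound below. Using $D\le n$ and $\Delta\ge\log n$ for the second, we have whp
$$\max_i\|\xi_i\|\le C_1\sigma\sqrt{D\log n},\qquad\max_i\|f_i-\xi_i\|\le\sigma\sqrt D.\tag{3.8}$$

**(Step 2.) The radial variance.**

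Let $Y_{ij}=\langle\xi_{ij},u_i\rangle-\mathbf 1_{ij\in E_g}\|P_{ij}u_i\|$. By (2.1), both $Y_{ij}$ and $\langle\xi_{ij},u_i\rangle$ differ from $\langle\xi_{ij},z_{ij}\rangle$ by at most $C\sigma\mathbf 1_{ij\in E}\|t_j\|/\|t_i\|$. Let $J\subset[n]\setminus\{i\}$. By independence, (3.7) and the triangle inequality in $L^2$, both $\sum_{j\in J}Y_{ij}$ and $\sum_{j\in J}\langle\xi_{ij},u_i\rangle$ have standard deviation
$$\sigma\sqrt{p|J|}+O\big(\sigma\sqrt D/\|t_i\|\big).\tag{3.9}$$

**(Step 3.) Proof of (a).**

Here $\Delta\ge c\log^2n$. By Lemma 4, $E_g$ is whp $(\Delta,\theta)$-regular for any fixed $\theta$. By (3.8), $\max_i\|f_i\|\le C\Delta\sqrt{\log n}/\Theta=o(\Delta)$. It remains to check the second condition in (3.5).

Put $\Lambda=(1+\varepsilon/2)\log n$ and fix $\rho<1$ with $\rho(1+\varepsilon/2)>1$. We claim that whp $|\langle\xi_i,t_i\rangle|\le\Lambda\sigma\sqrt D$ for all $i$. For $\|t_i\|\le\sqrt{\log n}/C_1$, this follows from (3.8).

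For any other vertex, (3.9) shows that $\langle\xi_i,u_i\rangle$ has variance $(1+o(1))\sigma^2D$. The deviation to be excluded is $\Lambda\sigma\sqrt D/\|t_i\|=o(\sigma D)$. By Lemma 1(i), for large $n$ its probability is at most
$$2\exp\Big(-\frac{\rho\Lambda^2}{2\|t_i\|^2}\Big)\le2\exp\Big(-\rho\Lambda+\frac\rho2\|t_i\|^2\Big).$$
Summing over $i$ and averaging over $t$ gives at most $2n(1-\rho)^{-d/2}e^{-\rho\Lambda}=o(1)$. This proves the claim.

Combining it with (3.8),
$$|\langle f_i,t_i\rangle|\le(\Lambda+\|t_i\|)\sigma\sqrt D\le\frac{1+\varepsilon/2+o(1)}{1+\varepsilon}\,\kappa\Delta\le(1-\varepsilon/5)\kappa\Delta .$$
So (3.6) holds and ShapeFit succeeds.

**(Step 4.) Proof of (b).**

Since $\mathbb P(\|t_1\|^2\ge\log n)\ge n^{-1/2}$, whp there is a set $I$ of $\lfloor\sqrt n/2\rfloor$ vertices with $\|t_i\|\ge\sqrt{\log n}$. Choose it as a function of $t$. For $i\in I$, (2.2) gives
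$$\sum_j\mathbb EY_{ij}\ge-(1+o(1))\frac{\kappa\Delta}{\sqrt{\log n}}=-(1+o(1))\frac{\Theta}{\sqrt{\log n}}\,\sigma\sqrt D .$$
Split $\sum_j(Y_{ij}-\mathbb EY_{ij})=Z_i'+Z_i$, where $Z_i'$ collects the terms with $j\in I$. The variance of $Z_i'$ is $o(\sigma^2D)$. By the Chebyshev and Markov inequalities, whp at least half of the $i\in I$ satisfy $Z_i'\ge-\sigma\sqrt D$.

The variables $Z_i$, $i\in I$, are independent of each other and of all the $Z'_i$. By (3.9), their variances are $V_i=(1+o(1))\sigma^2D$. Set
$$y=(1+\varepsilon/2)\,\Theta/\sqrt{\log n}+(\log n)^{1/4}.$$
Then $y\to\infty$ and $y=o(\sqrt D)$. Also $y\le(1-\varepsilon/2)\sqrt{\log n}$ for large $n$. Lemma 1(ii) with $\delta=\varepsilon/2$ gives
$$\mathbb P(Z_i>y\sqrt{V_i})\ge n^{-1/2+\varepsilon/4}.$$
Hence whp some $i\in I$ has both $Z_i'\ge-\sigma\sqrt D$ and $Z_i>y\sqrt{V_i}$. At that vertex, (3.8) gives
$$\langle f_i,u_i\rangle-\sum_{j:\,ij\in E_g}\|P_{ij}u_i\|\ge\sigma\sqrt D\Big[(1-o(1))y-(1+o(1))\frac{\Theta}{\sqrt{\log n}}-2\Big]>0 .$$
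Almost surely $v_{ij}\ne\pm z_{ij}$ on $E_b$, so the necessary condition (3.2) applies and is violated. $\square$

## IV. ShapeFit under Adversarial Corruption

An adversary can prevent the cancellation used above. An asymptotically optimal attack leaves the farthest point untouched and corrupts long edges elsewhere, until a collapsed configuration becomes cheaper than the truth.

**Theorem 2** (Adversarial Threshold of ShapeFit). *For each $\varepsilon\in(0,1)$ there is $C$ such that, if $np\ge C\log n$, the following hold whp with $\gamma_{\rm S}=\kappa/(2\sqrt{\log n})$.*

*(a) ShapeFit succeeds for every $(1-\varepsilon)\gamma_{\rm S}$-corruption.*

*(b) ShapeFit fails for some $(1+\varepsilon)\gamma_{\rm S}$-corruption.*

*Proof.* **(Step 1.) Recovery.**

Let $\gamma=(1-\varepsilon)\gamma_{\rm S}$. Take $\theta\le\varepsilon/2$ small enough for Proposition 1 with parameter $\varepsilon/2$. Whp $G$ is $(D,\theta/2)$-regular, so every admissible $E_g$ is $(D,\theta)$-regular. We have
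$$F(t)\le\sum_{E_b}\ell_{ij}\le\gamma D\sum_i\|t_i\|,\qquad L(t)\ge\sum_E\ell_{ij}-2\sum_{E_b}\ell_{ij}.\tag{4.1}$$
Lemma 3 gives $L(t)\ge cDn$ and $0\le\hat\lambda\le(\sqrt2+o(1))\gamma$. In particular $\|f_i\|\le C\gamma D=o(D)$.

Write $\langle f_i,t_i\rangle=A_i-B_i$, where
$$A_i=\sum_{j\sim i}\langle w_{ij},t_i\rangle,\qquad B_i=\hat\lambda\sum_{j\sim i}\langle v_{ij},t_i\rangle .$$
Then $A_i\le\gamma D\|t_i\|$ and $B_i\le\hat\lambda(1+\theta)D\|t_i\|$. Both are at most $(1+\theta+o(1))(1-\varepsilon)\kappa D$.

Both are also at least $-o(D)$. Indeed, $\langle w_{ij},t_i-t_j\rangle\ge0$ on every edge, and $\langle v_{ij},t_i-t_j\rangle\ge0$ on clean edges. With Cauchy–Schwarz and Lemma 3(b), this gives
$$A_i\ge-\sum_{j:\,ij\in E_b}\|t_j\|\ge-C\sqrt\gamma D,\qquad B_i\ge-\hat\lambda\Big(\sum_{j\sim i}\|t_j\|+\gamma D\|t_i\|\Big)\ge-C\gamma D.$$
Hence $|A_i-B_i|\le(1-\varepsilon/2)\kappa D$ for large $n$, and (3.6) holds with $\Delta=D$.

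**(Step 2.) The attack.**

Let $\gamma=(1+\varepsilon)\gamma_{\rm S}$, $k=\lfloor\gamma D\rfloor$ and $\delta=\varepsilon/4$. Note that $k\to\infty$. Partition the sphere, up to a null set, into finitely many pairs of opposite cells $(Q,-Q)$. Take the cells so small that $\ell_{ij}\ge(1-\delta)(\|t_i\|+\|t_j\|)$ whenever $u_i\in Q$ and $u_j\in-Q$. Put $V_Q=\{i\ne i_*:u_i\in Q\}$. Whp $|V_Q|-|V_{-Q}|=o(n)$ for every $Q$.

Among the edges of $G$ joining opposite sets, let $E_b$ be a maximal subset of maximum degree at most $k$. Let $X\subset V_Q$ and $Y\subset V_{-Q}$ consist of the vertices of $E_b$-degree below $k$. By maximality, every edge of $G$ between $X$ and $Y$ lies in $E_b$. Lemma 2 then gives $p|X||Y|\le kn+C\sqrt D\,n$, so $\min\{|X|,|Y|\}=o(n)$. The two sides have equal sizes up to $o(n)$, and therefore
$$\sum_i\big(k-\deg_{E_b}(i)\big)=o(kn).$$
By Cauchy–Schwarz, $\sum_i\deg_{E_b}(i)\|t_i\|=(m-o(1))kn$.

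On $E_b$, report any $v_{ij}\perp z_{ij}$. Then $F(t)=\sum_{E_b}\ell_{ij}$ and $0<L(t)\le\sum_E\ell_{ij}$, so
$$\hat\lambda\ge(1-\delta-o(1))\sqrt2\,\gamma\ge(1+\varepsilon/3)\frac{\kappa}{\sqrt{2\log n}}.$$
Now take $x_{i_*}=t_{i_*}$ and $x_j=0$ for $j\ne i_*$. All edges at $i_*$ are clean. Lemma 3 and (2.1) give $F(x)\le(\kappa+o(1))D$ and $L(x)\ge(1-o(1))D\sqrt{2\log n}$. Thus $F(x)<\hat\lambda L(x)$, and ShapeFit fails. $\square$

## V. The LUD Program and Stability

### A. Thresholds for LUD

**Theorem 3.** *For each $\varepsilon\in(0,1)$ there is $C$ such that, if $np\ge C\log n$, then (a) and (b) hold whp with $\gamma_{\rm L}=\kappa/\sqrt{2\log n}$.*

*(a) LUD succeeds for every $(1-\varepsilon)\gamma_{\rm L}$-corruption.*

*(b) LUD fails for some $(1+\varepsilon)\gamma_{\rm L}$-corruption.*

*(c) Under uniform outliers with fixed $q\in(0,1)$ and $np(1-q)\ge\log n$, LUD fails whp.*

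*Proof.* Each $\psi_{ij}$ is convex and 1-Lipschitz, with $\psi_{ij}(0)=1$ and $\psi_{ij}(y)\ge\|P_{v_{ij}}y\|$. On clean edges, $\psi_{ij}(\alpha(t_i-t_j))=(1-\alpha\ell_{ij})_+$. Take $\theta,c$ from Proposition 1 with parameter $\varepsilon/2$. Put $\delta=\min\{\theta/4,c/2,\varepsilon\kappa/4\}$, and take $\eta$ from Lemma 5.

**(Step 1.) Small scales are costly.**

Consider any $2\gamma_{\rm L}$-corruption, and let $\alpha_0=(\log n)^{1/4}$. By Markov's inequality, whp only $o(Dn)$ edges are shorter than $1/\alpha_0$. Together with (4.1), this gives
$$\Psi(\alpha_0t)\le\#\{ij\in E:\ell_{ij}<1/\alpha_0\}+\sum_{E_b}(1+\alpha_0\ell_{ij})=o(Dn).\tag{5.1}$$
By the law of large numbers and $|E_b|=o(Dn)$, whp at least $2c_\eta Dn$ clean edges have length at most $\eta/2$ and both endpoints in the unit ball. Here $c_\eta>0$ is a constant. Summing over these edges, for $\alpha\le1/\eta$ we obtain
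$$\Psi(\alpha t+a+h)\ge c_\eta Dn-CD\sum_{\|t_i\|\le1}\|h_i\|.\tag{5.2}$$

**(Step 2.) Proof of (a).**

Let $H$ consist of the clean edges of length at least $\eta$. Let $n_i$ count the other edges of $G$ at $i$. By Lemma 5,
$$n_i\le(1-\varepsilon)\gamma_{\rm L}D+\frac{\delta D}{1+\|t_i\|}.$$
So whp $H$ is $(D,\theta)$-regular, $n_i\le cD$ and $n_i\|t_i\|\le(1-\varepsilon/2)\kappa D$. Decompose $x=\alpha t+a+h$ by Proposition 1, and take $f_i=n_i\operatorname{sign}(h_i)$ there. We get
$$\Psi(x)\ge S_H(x)\ge\sum_in_i\|h_i\|+cD\sum_i\frac{\|h_i\|}{1+\|t_i\|}.\tag{5.3}$$
If $\alpha\le1/\eta$, then (5.2) and (5.3) give $\Psi(x)\ge c'Dn>\Psi(\alpha_0t)$. If $\alpha>1/\eta$, the edges of $H$ contribute nothing to $\Psi(\alpha t)$, and so
$$\Psi(x)-\Psi(\alpha t)\ge S_H(x)-\sum_in_i\|h_i\|.$$
By (5.3), this is positive unless $h=0$.

The minimization thus reduces to that of $\Psi(\alpha t)$ over $\alpha\ge1/\eta$. This minimum is attained. Indeed, the function tends to infinity if some $v_{ij}\ne z_{ij}$, and otherwise it vanishes for large $\alpha$.

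**(Step 3.) Moving the farthest point inward.**

Let $i=i_*$, and let $\alpha$ be bounded below by a positive constant. Starting from $\alpha t$, move the $i$-th point in the direction $-u_i$. Put $y=\alpha(t_i-t_j)$. By convexity, the one-sided derivative of the term $\psi_{ij}$ is at most
$$\frac{1-\psi_{ij}(y)}{\|y\|}+\|u_i-z_{ij}\|.$$
Call a neighbour $j$ *typical* if $\|t_j\|\le(\log n)^{1/4}$. By Lemma 3(b), all but $o(D)$ neighbours are typical. For these, the bound is at most $o(1)$. If in addition $\langle v_{ij},z_{ij}\rangle\le0$, then $\psi_{ij}(y)\ge\|y\|$, and the bound is at most $-1+o(1)$.

For (b), report $v_{ij}=-z_{ij}$ on $\lfloor(1+\varepsilon)\gamma_{\rm L}D\rfloor$ typical edges at $i$. If $\alpha t$ minimizes $\Psi$, then $\alpha>1/\eta$ by (5.1) and (5.2). Clean edges of length at least $\eta$ then have derivative $\|P_{ij}u_i\|$, and shorter ones have derivative at most 1. By Lemmas 3 and 5, the total derivative is at most
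$$\big[-(1+\varepsilon)\kappa+\kappa+\delta+o(1)\big]\frac{D}{\sqrt{2\log n}}<0,$$
which contradicts minimality.

For (c), the proof of Theorem 1 gives $L(t)\ge cDn$, and Lemma 3(b) gives $\sum_E\ell_{ij}^2\le CDn$. Using $\psi_{ij}(y)\le\|y-v_{ij}\|$ and $\sqrt{1+r}\le1+r/2$, we have for $\alpha>0$
$$|E|-C\alpha Dn\le\Psi(\alpha t)\le|E|-c\alpha Dn+C\alpha^2Dn .$$
So a minimizing $\alpha$ is bounded below by a positive constant. Whp, $(q/2+o(1))D$ typical edges at $i$ have $\langle v_{ij},z_{ij}\rangle\le0$. The total derivative is then at most $-qD/2+o(D)<0$, again a contradiction. $\square$

**Remark 2.** LUD tolerates $\sqrt2$ times more adversarial corruption than ShapeFit. Under uniform outliers the order is reversed: for fixed $q\in(0,1)$ and $np\gg\log^2n$, ShapeFit succeeds and LUD fails.

### B. Stable Reconstruction

Stability of ShapeFit was observed numerically in [3]. It follows from (3.6).

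**Theorem 4** (Stability under Bounded Noise). *Assume the setting of Theorem 2(a), or that of Theorem 1(a) with fixed $q$. Whp the following holds for all $\tau\le c/\sqrt{\log n}$. If ShapeFit is run on unit vectors with $\|\tilde v_{ij}-v_{ij}\|\le\tau$, then every minimizer $x$ satisfies, after a translation and a positive scaling,*
$$\frac1n\sum_i\|x_i-t_i\|\le C\tau\sqrt{\log n}.$$

*Proof.* In both settings $\hat\lambda\le C$, $L(t)\ge cDn$, and (3.6) holds with $\Delta\ge cD$. Let $\tilde F,\tilde L$ be the perturbed functionals. For $x=\alpha t+a+h$ as in (3.6), write $\|h\|_1=\sum_i\|h_i\|$. Then
$$|\tilde F(x)-F(x)|+|\tilde L(x)-L(x)|\le C\tau D\big(|\alpha|n+\|h\|_1\big).$$
At $t$ the same perturbation is at most $C\tau Dn$, so $\tilde L(t)\ge cDn$.

Rescale the minimizer so that $\tilde L(x)=\tilde L(t)$. Then $\tilde F(x)\le\tilde F(t)$. Also $|\alpha-1|\tilde L(t)=|\tilde L(h)|\le CD\|h\|_1$, so $|\alpha-1|n\le C\|h\|_1$. Since $F(t)=\hat\lambda L(t)$, (3.6) yields
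$$\frac{cD}{\sqrt{\log n}}\|h\|_1\le F(x)-\hat\lambda L(x)\le C\tau D\big(n+\|h\|_1\big).$$
Absorbing the last term gives $\|h\|_1\le C\tau n\sqrt{\log n}$. Finally, $\|x-t-a\|_1\le C\|h\|_1$. $\square$

## VI. Discussions

### A. Generalization to Bounded Scenes

The extra logarithms above are caused by distant Gaussian points. They disappear when the scene is bounded.

**Corollary 1.** *Replace $\mu$ by a fixed, compactly supported distribution with a density. There are $c,C>0$ such that ShapeFit succeeds whp in each of the following cases:*

*(i) uniform outliers with $q\ge q_0$ and $np(1-q)^4\ge C\log n$;*

*(ii) all $c$-corruptions simultaneously, when $np\ge C\log n$.*

*Proof.* Rescale the support into the unit ball. The proofs of Lemmas 4, 6 and 7 use only that $\mu$ has a density and gives this ball positive mass. Now $U=[n]$, so by Lemma 7 and (3.1) it suffices to have $\max_i\|f_i\|<c_1\Delta$.

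The proof of (3.8) uses only $\sum_{i<j}\ell_{ij}\ge cn^2$ and $\sum_i\|t_i\|^2\le Cn$, which still hold whp. Since $\sigma\le C/(1-q)$, this proves (i). For (ii), (4.1) gives $\|f_i\|\le C\gamma D$ for small constant $\gamma$, and $E_g$ remains $(D,c_1)$-regular. $\square$

### B. Limitation of Our Result and Approach

Our results are asymptotic and keep $d$ fixed. The leading constants are explicit, but Lemma 7 uses compactness and gives no explicit bound on how large $n$ must be.

The converse statements concern these two programs and exact recovery of every point. They do not exclude recovery of most points, nor better estimators. Indeed, [6] handles a constant adversarial fraction on the complete graph.

## VII. Conclusion and Future Direction

We determined the phase transition of ShapeFit under uniform outliers, and the adversarial thresholds of ShapeFit and LUD down to logarithmic degree. All three follow from one lower isometry bound, which reduces recovery to the radial loads on distant points.

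The factor $(1-q)^{-4}$ in Theorem 1 is partly due to outliers entering the scale constraint, which makes $\sigma$ of order $(1-q)^{-1}$. It would be interesting to know whether another convex normalization achieves $(1-q)^{-2}$. A second direction is to treat viewing graphs that depend on the geometry, where (R1) need not hold.

## References

[1] O. Özyeşil, V. Voroninski, R. Basri and A. Singer, "A survey of structure from motion," *Acta Numerica*, vol. 26, 2017.

[2] O. Özyeşil and A. Singer, "Robust camera location estimation by convex programming," *Proc. CVPR*, 2015.

[3] P. Hand, C. Lee and V. Voroninski, "ShapeFit: Exact location recovery from corrupted pairwise directions," *Comm. Pure Appl. Math.*, vol. 71, 2018.

[4] G. Lerman, Y. Shi and T. Zhang, "Exact camera location recovery by least unsquared deviations," *SIAM J. Imaging Sci.*, vol. 11, 2018.

[5] S. Li, Y. Shi and G. Lerman, "Cycle-Sync: Robust global camera pose estimation through enhanced cycle-consistent synchronization," *Proc. NeurIPS*, 2025, arXiv:2511.02329.

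[6] Z. Fan, W. Li, J. Wang and Y. Shi, "TriP: A triangle puzzle approach to robust translation averaging," arXiv:2605.07143, 2026.

[7] F. Chen, Y. Wang and Y. Shi, "TriDE: Triangle-consistent translation directions for global camera pose estimation," arXiv:2605.06889, 2026.

[8] P. T. Boufounos, "Sparse signal reconstruction from phase-only measurements," *Proc. SampTA*, 2013.

[9] L. Jacques and T. Feuillen, "The importance of phase in complex compressive sensing," *IEEE Trans. Inf. Theory*, vol. 67, 2021.

[10] J. Chen and M. K. Ng, "Uniform exact reconstruction of sparse signals and low-rank matrices from phase-only measurements," *IEEE Trans. Inf. Theory*, vol. 69, 2023, arXiv:2209.12824.

[11] R. Berinde, A. Gilbert, P. Indyk, H. Karloff and M. Strauss, "Combining geometry and combinatorics: A unified approach to sparse signal recovery," *Proc. Allerton*, 2008.

[12] J. Wright and Y. Ma, "Dense error correction via $\ell^1$-minimization," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

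[13] L. Wang and A. Singer, "Exact and stable recovery of rotations for robust synchronization," *Inf. Inference*, vol. 2, 2013.

[14] E. Abbe, A. S. Bandeira, A. Bracher and A. Singer, "Decoding binary node labels from censored edge measurements: Phase transition and efficient recovery," *IEEE Trans. Netw. Sci. Eng.*, vol. 1, 2014.

[15] W. F. Stout, *Almost Sure Convergence*. Academic Press, 1974.

[16] J. Lei and A. Rinaldo, "Consistency of spectral clustering in stochastic block models," *Ann. Statist.*, vol. 43, 2015.
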